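\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}

\begin{document}

\title{The long-run value of zero-sum games on large sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two-player zero-sum games with long-run average payoff on a random directed graph with bounded out-degrees and order $n$ vertices. The edge weights are i.i.d.\ and bounded. The model covers mean-payoff games of any out-degree $d\ge2$, as well as turn-based and simultaneous-move stochastic games.

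We prove that, with probability tending to one, all initial states have the same value $\lambda_n$, and the game has a bias vector with oscillation of order $\log\log n$. The value converges to a constant $v$, the speed of a traveling wave of the corresponding recursion on a tree. If the weights have a bounded density, $\sqrt n(\lambda_n-v)$ has a non-degenerate normal limit. For integer weights with any fixed bounded distribution, the winner of the random mean-payoff game can be found in time $O(n\log\log n)$ with probability tending to one.

The proofs rest on an exact identity: for every $n$, the discounted value vector has the same distribution as the equilibrium of a particle system that interacts only through its empirical distribution.
\end{abstract}

\section{Introduction}

\subsection{Model, motivation and informal statement of the results}

Two players, Max and Min, each own $n$ vertices of a directed graph. Every vertex has $d\ge 2$ outgoing edges, whose end points are chosen independently and uniformly among the vertices of the other player. The edges carry i.i.d.\ bounded weights. Both players see the graph and the weights. They take turns moving a token along the edges, forever, and Min pays Max the average weight of the traversed edges. This is a mean-payoff game \cite{EM} on a sparse random graph. Our general model (Section~\ref{sec-def}) also allows chance moves and simultaneous moves, as in the stochastic games of Shapley \cite{Sh}.

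The question is how the value of the game behaves when $n$ is large. Locally the graph is a tree, and the average payoff of a long game on the tree is known to converge to a constant \cite{DK,ALMSZ}. However, the tree describes only the first $O(\log n)$ moves. The long-run value is decided by cycles, which the tree does not have, and the players select these cycles using the entire graph. So the problem is whether the limits of large $n$ and of long duration can be interchanged. With one player they cannot, in general, because one unusually good short cycle may determine the value.

For two players we obtain the following results.

\begin{itemize}
\item For every $n$, the vector of discounted values is equal in distribution to the equilibrium of a rank-based particle system, in which there is no graph (Corollary~\ref{cor-red}).

\item With probability tending to one, the value $\lambda_n$ is the same for all initial states, and the advantage of one initial state over another is $O(\log\log n)$. This order is exact. Moreover, $\lambda_n$ converges to the constant $v$ of the tree (Theorem~\ref{th-limit}).

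\item If the weights have a bounded density, $\sqrt n(\lambda_n-v)$ is asymptotically normal. The variance is positive and is expressed through a traveling wave (Theorem~\ref{th-clt}).

\item The winner of a random mean-payoff game with integer weights is found in time $O(n\log\log n)$, also in the critical case $v=0$. In the general model, $\eps$-optimal stationary strategies are found by solving $O(\eps^{-1}n\log\log n)$ one-stage games (Theorem~\ref{th-alg}).
\end{itemize}

\subsection{Previous work and comments on the results}

Minimax trees with additive random weights were studied by Devroye and Kamoun \cite{DK}. Attia, Lichev, Mitsche, Saona and Ziliotto \cite{ALMSZ} prove convergence and concentration of the average payoff on regular trees and on a class of acyclic graphs, following the work of Garnier and Ziliotto \cite{GZ} on oriented lattice games. These are the results closest to ours. The graphs there are infinite and have no directed cycles.

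On finite graphs, the one-player problem is that of the minimum mean-weight cycle. For the complete graph with exponential weights it is analyzed by Mathieu and Wilson \cite{MW} and by Ding, Sun and Wilson \cite{DSW}. The normalized value remains random in the limit. For the value of one-stage random matrix games see \cite{CM}. We know of no earlier limit theorem for the long-run value of a two-player game on a sparse random graph.

Random finite games have mostly been studied for algorithmic reasons. Combes and Touati \cite{CT} solve sparse random parity games in time $O(n^2)$ when the degree is large enough, and single out degree two as an open case. Their model differs from ours in both the payoffs and the ownership of vertices. Loff and Skomra \cite{LS1,LS2} give smoothed analyses of mean-payoff games. Recent preprints give worst-case algorithms that are quasipolynomial \cite{OAI} and polynomial \cite{LXF}. Our bounds are almost linear, but they hold for random instances only. The algorithms themselves are standard: value iteration \cite{ZP} and its version for energy games \cite{BCDGR}. It is also known that the oscillation of a bias vector controls value iteration \cite{AGKS}. What we add is the bound on this oscillation.

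Our reduction, Theorem~\ref{th-inv}, says that the law of the fixed point of a random contraction with independent coordinates depends only on one-point marginals. We have not seen this statement elsewhere. It is in the spirit of the threshold representations of epidemics and cascades in \cite{Se,KKT}.

After the reduction we use ideas from the theory of bistable fronts. Constructing a wave by a small dilation of space, and excluding a pair of fronts separated by an unstable state, is the scheme of Fang and Zhao \cite{FZ}. We need a version that tolerates noise, and we prove it directly. Bounding a speed by comparison with perturbed waves goes back to Fife and McLeod \cite{FM}; for the use of waves as bounds in a monotone mean-field particle model see \cite{BS}.

\subsection{Outline of the paper}

Sections~\ref{sec-not}--\ref{sec-mon} contain the notation, the model and its monotonicity properties. The reduction is stated in Section~\ref{sec-red}, and the speed $v$ is defined in Section~\ref{sec-wave}. Section~\ref{sec-main} states the limit theorems and Section~\ref{sec-alg} their algorithmic consequences. Section~\ref{sec-conj} describes what remains open. The proofs are in Sections~\ref{pf-inv}--\ref{pf-alg}.

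\section{Basic notation}
\label{sec-not}

We identify a probability distribution on $\R$ with its right-continuous CDF $A$, and write $q_p(A)=\inf\{x:A(x)\ge p\}$ for $p\in(0,1)$. The sup-norm of a vector or function is $\|\cdot\|$, and $\osc h=\max_i h_i-\min_i h_i$. Inequalities between vectors or functions are pointwise. A scalar added to a vector is added to each coordinate. The indicator vector of a set $I$ is $\one_I$, and $e_j=\one_{\{j\}}$. For a distribution $\rho$ we put $\rho*\psi(x)=\int\psi(x-w)\rho(dw)$.

Symbol $\Rightarrow$ denotes convergence in distribution, and \emph{w.h.p.}\ means with probability tending to $1$ as $n\to\infty$. Constants may depend on the rules of the game and on the weight distribution, but not on $n$.

\section{Definition of the game}
\label{sec-def}

A \emph{rule} is a function $\Psi:\R^k\to\R$ that is non-decreasing in each coordinate and satisfies
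\[
\Psi(ax+c)=a\Psi(x)+c,\qquad a\ge0,\ c\in\R .
\]
A rule is $1$-Lipschitz in the sup-norm, and $\min_jx_j\le\Psi(x)\le\max_jx_j$.

Fix $m\ge1$ and rules $\Psi_s:\R^{k_s}\to\R$, $s=1,\dots,m$. The index $s$ is taken modulo $m$. We assume throughout that each player has an opportunity to avoid any given edge:

\medskip
\noindent{\bf (A)} One of the rules is always at least the second smallest of its arguments, and one of the rules (possibly the same) is always at most the second largest of its arguments.
\medskip

The states form $m$ disjoint layers $V_1,\dots,V_m$ of size $n$. A state $i\in V_s$ has $k_s$ outgoing edges, with end points $J_{ij}$ uniform in $V_{s+1}$ and weights $w_{ij}$ of distribution $\rho$. All these variables are independent. We assume that $\rho$ has bounded support and is not concentrated at a point. After an affine change, $\supp\rho\subset[0,1]$. The Shapley operator $F:\R^{mn}\to\R^{mn}$ is
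\[
F_i(h)=\Psi_s\big(w_{i1}+h_{J_{i1}},\dots,w_{ik_s}+h_{J_{ik_s}}\big),\qquad i\in V_s .
\]

\emph{Example 1 (mean-payoff game).} Take $m=2$, $k_1=k_2=d\ge2$, $\Psi_1=\max$ and $\Psi_2=\min$.

\emph{Example 2 (stochastic game).} Take $m=1$. In each state Max picks an action $a$ and Min picks an action $b$, from fixed finite sets of size at least two. The pair $(a,b)$ has its own edges $(a,b,l)$, $1\le l\le r$, and edge $(a,b,l)$ is followed with a fixed probability $p_l$. Then
\[
\Psi_1(x)=\val\Big[\sum_l p_lx_{abl}\Big]_{a,b},
\]
where $\val$ is the value in mixed strategies if the moves are simultaneous, and $\max_a\min_b$ if they are made in turn. Condition (A) holds because Max can choose a row without the smallest coordinate, and Min a column without the largest one.

In both examples $F^t(0)_i$ is the value of the total payoff in $t$ stages, starting from $i$. The \emph{ergodic equation} is
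\begin{equation}\label{eq-erg}
F(h)=h+\lambda,\qquad h\in\R^{mn},\ \lambda\in\R,
\end{equation}
and $h$ is called a \emph{bias vector}. The equation need not be solvable. The map $F$ is monotone and commutes with adding constants, so \eqref{eq-erg} implies
\begin{equation}\label{eq-sand}
h-\max h+t\lambda\le F^t(0)\le h-\min h+t\lambda,\qquad t\ge0 .
\end{equation}
Thus $\lambda\in[0,1]$ is unique, and it is the long-run value for every initial state. We denote it by $\lambda_n$. When there is no solution we put $\lambda_n=0$; this convention will not matter.

\section{Mean-field recursion and its monotonicity properties}
\label{sec-mon}

For a CDF $A$, let $T_sA$ be the CDF of $\Psi_s(w_1+X_1,\dots,w_{k_s}+X_{k_s})$, where $w_j\sim\rho$ and $X_j\sim A$ are all independent. The map $T_s$ preserves the pointwise order, commutes with shifts, and is weakly continuous. Each section of the set $\{\Psi_s\le x\}$ parallel to an axis is empty, a left half-line, or a line. Changing one coordinate at a time therefore gives
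\begin{equation}\label{eq-lip}
\|T_sA-T_sA'\|\le k_s\|A-A'\| .
\end{equation}
Since $\min\le\Psi_s\le\max$, a union bound gives
\begin{equation}\label{eq-one}
T_sA(x)\le k_sA(x),\qquad 1-T_sA(x+1)\le k_s(1-A(x)).
\end{equation}
By (A), in each of these two inequalities the right side can be replaced by its square for at least one $s$.

One full round is described by $T=T_1\cdots T_m$. Put $k=k_1\cdots k_m$. Let $\Psi:\R^k\to\R$ be the rule obtained by composing $\Psi_1,\dots,\Psi_m$ along a tree of depth $m$. Then $TA$ is the CDF of
\begin{equation}\label{eq-round}
\Psi(X_1+W_1,\dots,X_k+W_k).
\end{equation}
Here the $X_j\sim A$ are i.i.d.\ and independent of the weights, and $W_j\in[0,m]$ is the total weight of the path to leaf $j$. The $W_j$ may be dependent, but each is distributed as a sum $W$ of $m$ independent weights. By (A), $\Psi$ lies between the second smallest and the second largest of its arguments. Hence
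\begin{equation}\label{eq-sq}
TA(x)\le k^2A(x)^2,\qquad 1-TA(x+m)\le k^2(1-A(x))^2 .
\end{equation}

\section{Reduction to a rank-based particle system}
\label{sec-red}

\begin{thm}\label{th-inv}
Let $\theta<1$, and let $\Phi$, $\hat\Phi$ be random maps of $\R^N$ into itself, both $\theta$-Lipschitz in the sup-norm. Suppose that the random functions $\Phi_1,\dots,\Phi_N$ are independent, and so are $\hat\Phi_1,\dots,\hat\Phi_N$. Suppose also that for each $i$ and each fixed $x\in\R^N$ the random variables $\Phi_i(x)$ and $\hat\Phi_i(x)$ have the same distribution. Then the fixed points of $\Phi$ and $\hat\Phi$ have the same distribution.
\end{thm}

The proof is in Section~\ref{pf-inv}. Nothing is assumed about the joint distribution of $\Phi_i(x)$ and $\Phi_i(y)$ for $x\neq y$, and this is what lets us remove the graph.

View $h\in\R^{mn}$ as a configuration of particles on the line, and let $G_s[h]$ be the empirical CDF of $(h_i,\ i\in V_s)$. For fixed $h$ and $i\in V_s$, the CDF of $F_i(h)$ is $T_sG_{s+1}[h]$. Give the particles i.i.d.\ labels $U_i$, uniform in $(0,1)$, and define
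\[
\hat F_i(h)=q_{U_i}\big(T_sG_{s+1}[h]\big),\qquad i\in V_s .
\]
Then $\hat F_i(h)$ is distributed as $F_i(h)$. Like $F_i$, the function $\hat F_i$ is monotone, commutes with adding constants, depends only on layer $s+1$, and satisfies
\begin{equation}\label{eq-range}
\min_{V_{s+1}}h\le \hat F_i(h)\le 1+\max_{V_{s+1}}h .
\end{equation}
If $\alpha_s$ is the empirical CDF of $(U_i,\ i\in V_s)$, then
\begin{equation}\label{eq-closed}
G_s[\hat F(h)]=\alpha_s\circ T_sG_{s+1}[h].
\end{equation}
So the empirical distributions follow the mean-field recursion, perturbed by the functions $\alpha_s$. These functions do not change with time.

For $\beta>0$ define the \emph{discounted value vector} $u^\beta$ by
\begin{equation}\label{eq-disc}
u_i=\frac{F_i(u)}{1+\beta}\quad(i\in V_1),\qquad u_i=F_i(u)\quad(i\notin V_1),
\end{equation}
and define $\hat u^\beta$ in the same way from $\hat F$. Put $\theta=(1+\beta)^{-1/m}$ and multiply the coordinates in $V_s$, $2\le s\le m$, by $\theta^{m+1-s}$. In the new coordinates, the right side of \eqref{eq-disc} is $\theta$-Lipschitz for both $F$ and $\hat F$. Hence both vectors are well defined, and Theorem~\ref{th-inv} gives the following.

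\begin{cor}\label{cor-red}
For all $n$ and all $\beta>0$, the vectors $u^\beta$ and $\hat u^\beta$ have the same distribution.
\end{cor}

We record how discounting relates to \eqref{eq-erg}. By adding a constant to each layer, with the constants differing by at most $m$, we can pass in either direction between \eqref{eq-erg} and
\begin{equation}\label{eq-erg2}
F(h')=h'+m\lambda\one_{V_1}.
\end{equation}
The vectors $h'-\max h'+m\lambda/\beta$ and $h'-\min h'+m\lambda/\beta$ are a subsolution and a supersolution of \eqref{eq-disc}, so $u^\beta$ lies between them. Thus \eqref{eq-erg} implies
\begin{equation}\label{eq-abel}
\|\beta u^\beta-m\lambda\|\le\beta(\osc h+m).
\end{equation}
The same holds for $\hat F$.

\section{Traveling waves and the speed $v$}
\label{sec-wave}

\begin{definition}
A CDF $\phi$ is a \emph{traveling wave with speed} $v\in[0,1]$ if $T\phi(x+mv)=\phi(x)$ for all $x$. A pair $(G,c)$ is an \emph{$\eps$-wave} if $G$ is a CDF, $c:\R\to[0,m]$ is non-decreasing and $\eps$-Lipschitz, and
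\[
|G(x)-TG(x+c(x))|\le\eps\quad\text{for all }x .
\]
\end{definition}

Let $Y_t$ be the value of the $t$-stage game on the infinite tree with rules $\Psi_1,\Psi_2,\dots$ on successive levels and i.i.d.\ edge weights. Put $\eta=1/(4k^2)$.

\begin{thm}\label{th-wave}
(i) A traveling wave exists for exactly one speed $v$. With probability one, $Y_t=vt+O(\log t)$.

(ii) Let $(G_N,c_N)$ be $\eps_N$-waves with $\eps_N\to0$, and let $a_N=q_\eta(G_N)$, $b_N=q_{1-\eta}(G_N)$. Then $b_N-a_N$ is bounded, and $c_N(a_N)\to mv$.
\end{thm}

The proof is in Section~\ref{pf-wave}. In Example 1, $v$ is the limit value of the tree game in \cite{ALMSZ}.

\section{Limit of the value and its fluctuations}
\label{sec-main}

\begin{thm}\label{th-limit}
There are constants $C_0,C_1>0$ such that the following holds.

(i) W.h.p.\ the ergodic equation has a solution with $\osc h\le C_1\log\log n$.

(ii) $\lambda_n\to v$ in probability.

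(iii) W.h.p.\ every solution has $\osc h\ge C_0\log\log n$.
\end{thm}

\begin{thm}\label{th-clt}
Suppose $\rho$ has a bounded density. Then
\[
\sqrt n\,(\lambda_n-v)\Rightarrow \mathcal N(0,\sigma^2),
\]
where $\sigma^2\in(0,\infty)$ is given by \eqref{eq-var}.
\end{thm}

The proofs are in Sections~\ref{pf-limit} and \ref{pf-clt}. Some assumption on $\rho$ is needed in Theorem~\ref{th-clt}: for Bernoulli weights with a small parameter, $\lambda_n=0$ w.h.p.\ (see Section~\ref{sec-lock}).

\section{Algorithmic consequences}
\label{sec-alg}

\begin{thm}\label{th-alg}
(i) In Examples 1 and 2, w.h.p.\ the following holds for all $\eps\in(0,1)$. The value up to $\eps$, and $\eps$-optimal stationary strategies of both players, are found by solving $O(\eps^{-1}n\log\log n)$ one-stage games.

(ii) In Example 1, let the weights have any fixed distribution on a finite set of integers (not rescaled to $[0,1]$). There is an algorithm that never gives a wrong answer, and w.h.p.\ decides for all vertices whether the value is non-negative, in $O(n\log\log n)$ unit-cost operations.
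\end{thm}

The proof is in Section~\ref{pf-alg}.

\section{Conjectures and discussion}
\label{sec-conj}

Our results require bounded weights, non-random rules, and condition (A). They do not cover one-player problems or games in which the owner of each vertex is random. Corollary~\ref{cor-red} remains true in those cases, but the recursion may have a different type of front.

We also do not describe the optimal play itself. If the optimal moves resemble a random mapping, one should expect the following, which we have not proved.

\begin{conjecture}
In Example 1, with weights having a bounded density, the length of the optimal cycle divided by $\sqrt n$ converges to a Rayleigh distribution.
\end{conjecture}

For continuous weights, we do not know whether exactly optimal strategies can be found in almost linear time.

\section{Proof of Theorem~\ref{th-inv}}
\label{pf-inv}

Take $\Phi$ and $\hat\Phi$ independent, and replace the coordinates of $\Phi$ by those of $\hat\Phi$ one at a time. Each intermediate map is $\theta$-Lipschitz and has independent coordinates. So it suffices to treat the replacement of a single coordinate $\Phi_i$. Condition on all the other coordinate functions, and call them $\Phi_j$, $j\ne i$.

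For $z\in\R$, let $x(z)$ be the unique vector with $x_i=z$ and $x_j=\Phi_j(x)$ for $j\neq i$. It exists by the contraction principle, and it does not depend on $\Phi_i$. We have
\[
\|x(z)-x(z')\|\le\max\{|z-z'|,\ \theta\|x(z)-x(z')\|\},
\]
so the curve $x(\cdot)$ is $1$-Lipschitz. Hence $z\mapsto z-\Phi_i(x(z))$ is an increasing homeomorphism of $\R$. If $z_*$ is its zero, the fixed point is $x(z_*)$, and
\[
\{z_*\le z\}=\{\Phi_i(x(z))\le z\}.
\]
The conditional probability of this event is determined by the distribution of $\Phi_i$ at the single point $x(z)$. It does not change when $\Phi_i$ is replaced by $\hat\Phi_i$. Therefore the conditional distributions of $z_*$ and of $x(z_*)$ do not change either. $\Box$

\section{Proof of Theorem~\ref{th-wave}}
\label{pf-wave}

We use the Moore--Shannon inequality \cite{MS,EP}. Let $f(p)$ be the expectation of a non-decreasing Boolean function of i.i.d.\ Bernoulli$(p)$ variables, which depends on at least two of them. Then
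\[
p(1-p)f'(p)>f(p)(1-f(p)),\qquad 0<p<1.
\]
In particular, $f'>1$ at any fixed point of $f$ in $(0,1)$. So there is at most one such point, and $f(p)<p$ between $0$ and that point.

\subsection{Tails}

Let $(G,c)$ be an $\eps$-wave with $\eps\le\eta$. By \eqref{eq-sq},
\[
G(x-m)\le k^2G(x)^2+\eps,\qquad 1-G(x+m)\le k^2(1-G(x))^2+\eps .
\]
If $G(x)\le\eta$, the numbers $z_j=2k^2G(x-jm)$ satisfy $z_0\le1/2$ and $z_{j+1}\le\max\{z_j^2,4k^2\eps\}$. Thus $z_j\le\max\{2^{-2^j},4k^2\eps\}$. The right tail is treated in the same way. With $a=q_\eta(G)$ and $b=q_{1-\eta}(G)$, we obtain
\begin{equation}\label{eq-tails}
\max\{G(a-1-jm),\ 1-G(b+jm)\}\le 2^{-2^j}+2\eps,\qquad j\ge0 .
\end{equation}

\subsection{A wide $\eps$-wave must consist of two fronts}

Take a sequence as in (ii), and suppose that $\Delta_N=b_N-a_N\to\infty$ along a subsequence. In this subsection and the next we derive a contradiction, passing to further subsequences as needed.

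Let $X_N\sim G_N$. By \eqref{eq-tails}, $(X_N-a_N)/\Delta_N\Rightarrow\zeta$, where $\zeta\in[0,1]$. By the definition of $a_N$ and $b_N$, $\zeta$ has atoms of mass at least $\eta$ at both $0$ and $1$. The weights and the shifts $c_N$ are bounded, so they vanish under this rescaling. By \eqref{eq-round} and the homogeneity of $\Psi$,
\begin{equation}\label{eq-zeta}
\zeta\ \text{is distributed as}\ \Psi(\zeta_1,\dots,\zeta_k),
\end{equation}
where the $\zeta_j$ are independent copies of $\zeta$.

Let a random set $I$ contain each of $1,\dots,k$ independently with probability $p$, and put
\[
f_1(p)=\pr\{\Psi(\one_I)=1\}\le f_0(p)=\pr\{\Psi(\one_I)>0\}.
\]
Both events fail when $|I|\le1$, by (A), and hold when $|I|=k$. So the Moore--Shannon inequality applies to $f_0$ and $f_1$.

Let $y\in[0,1]^k$ and $I=\{j:y_j=1\}$. For small $\delta>0$ we have $\one_I\le y\le1-\delta+\delta\one_I$, so $\Psi(y)=1$ if and only if $\Psi(\one_I)=1$. Similarly, $\Psi(y)>0$ if and only if $\Psi(\one_{\{j:y_j>0\}})>0$. By \eqref{eq-zeta}, the numbers $p_1=\pr\{\zeta=1\}$ and $p_0=\pr\{\zeta>0\}$ therefore satisfy
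\[
0<p_1\le p_0<1,\qquad f_1(p_1)=p_1,\qquad f_0(p_0)=p_0 .
\]
Since $f_0(p_1)\ge p_1$, we must have $p_1=p_0$. Thus $\zeta$ takes only the values $0$ and $1$. Also $f_0(p_0)=f_1(p_0)$, which forces $\Psi(\one_I)\in\{0,1\}$ for every $I$.

By monotonicity and homogeneity, it follows that $\Psi(y)>x$ if and only if $\Psi(\one_{\{j:y_j>x\}})=1$, for all $y\in\R^k$ and $x\in\R$. Consequently
\[
TA(x)=\E\,M\big(A(x-W_1),\dots,A(x-W_k)\big),
\]
where $M$ is a multilinear polynomial, non-decreasing on $[0,1]^k$, with $M(z,\dots,z)=1-f_0(1-z)$. The last function has the unique fixed point $z_*=1-p_0$ in $(0,1)$, and
\begin{equation}\label{eq-unst}
\sum_j\partial_jM(z_*,\dots,z_*)=f_0'(p_0)>1 .
\end{equation}

By Helly's theorem, $G_N(a_N+\cdot)$ and $G_N(b_N+\cdot)$ converge, at continuity points, to non-decreasing right-continuous functions $H^-$ and $H^+$. Also $c_N(a_N)\to c^-$ and $c_N(b_N)\to c^+$. Since $c_N$ is non-decreasing,
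\begin{equation}\label{eq-order}
c^-\le c^+ .
\end{equation}
The Lipschitz constants of $c_N$ tend to $0$, so in the limit
\begin{equation}\label{eq-front}
H^\pm(x)=\E\,M\big(H^\pm(x+c^\pm-W_1),\dots,H^\pm(x+c^\pm-W_k)\big).
\end{equation}
This holds outside a countable set of $x$, and then for all $x$ by right-continuity.

We have $G_N(a_N+\Delta_N/2)\to z_*$, so $H^-\le z_*\le H^+$. By \eqref{eq-tails}, $H^-(-\infty)=0$ and $H^+(+\infty)=1$. The limits $H^-(+\infty)\ge\eta$ and $H^+(-\infty)\le1-\eta$ are fixed points of $z\mapsto M(z,\dots,z)$ in $(0,1)$, so both equal $z_*$.

\subsection{The two fronts would move towards each other}

We show that $c^->\E W$. Let $g=z_*-H^-$ and $Z=c^--W$, and suppose that $\E Z\le0$. The function $g$ is non-increasing, with $g(-\infty)>0$ and $g(+\infty)=0$. By \eqref{eq-unst}, \eqref{eq-front} and the mean value theorem, there are $\delta>0$ and $x_0$ such that
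\[
g(x)\ge(1+\delta)\,\E g(x+Z),\qquad x\ge x_0 .
\]
The function $\Gamma(x)=\int_0^xg$ is concave and non-decreasing. Integrating over $[x_0,x_1]$ gives
\[
\delta\int_{x_0}^{x_1}\E g(x+Z)\,dx\le \E[\Gamma(x_0+Z)-\Gamma(x_0)]-\E[\Gamma(x_1+Z)-\Gamma(x_1)] .
\]
The first term on the right is at most $0$ by Jensen's inequality. The second tends to $0$ as $x_1\to\infty$. Hence $g$ vanishes for large $x$, and $x_*=\inf\{x:g(x)=0\}$ is finite.

Choose $j$ with $\partial_jM(z_*,\dots,z_*)>0$. Since $M$ is monotone and multilinear, \eqref{eq-front} gives
\[
g(x)\ge\partial_jM(z_*,\dots,z_*)\,\E g(x+Z)\quad\text{for all }x.
\]
Taking $x>x_*$, we get $x+Z\ge x_*$ a.s. Letting $x\downarrow x_*$ gives $Z\ge0$ a.s. Then $Z=0$ a.s., which is impossible because $\rho$ is non-degenerate. So $c^->\E W$.

The same argument with $g(x)=H^+(-x)-z_*$ and $Z=W-c^+$ gives $c^+<\E W$. This contradicts \eqref{eq-order}. We have proved that $b_N-a_N$ is bounded.

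\subsection{Conclusion of the proof}

By \eqref{eq-tails}, the distributions $G_N(a_N+\cdot)$ are now tight. If along a subsequence they converge to $\phi$, and $c_N(a_N)\to c$, then $T\phi(\cdot+c)=\phi$. So $\phi$ is a traveling wave with speed $c/m$.

Sequences as in (ii) exist. Indeed, $A\mapsto TA((1+\beta)\,\cdot)$ is a contraction of the set of distributions on $[0,m/\beta]$, in the sup-distance between quantile functions. Its fixed point is a $\beta$-wave, with
\begin{equation}\label{eq-c}
c(x)=\min\{m,\max\{0,\beta x\}\}.
\end{equation}
Letting $\beta\to0$, we obtain a traveling wave.

Finally, let $\phi$ be any traveling wave, with speed $v$. Put i.i.d.\ terminal payoffs with CDF $\phi$ at the $k^t$ leaves of the tree of depth $mt$. The value of the resulting game is $mvt+X$ with $X\sim\phi$. It differs from $Y_{mt}$ by at most the largest absolute value of a terminal payoff. By \eqref{eq-tails} with $\eps=0$, this largest value and $|X|$ are both at most $C\log t$ with probability $1-O(t^{-2})$, for a suitable $C$. The Borel--Cantelli lemma and $|Y_{t+1}-Y_t|\le1$ give $Y_t=vt+O(\log t)$ a.s. Therefore the speed is unique, and every limit point of $c_N(a_N)$ equals $mv$. $\Box$

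\section{Proof of Theorem~\ref{th-limit}}
\label{pf-limit}

\subsection{The rank-based system}

Let $\Omega_n$ be the event that, for all $s$ and all $p\in[0,1]$,
\[
|\alpha_s(p)-p|\le n^{-1/2}\log n,\qquad \alpha_s(p)\le p\log n,\qquad 1-\alpha_s(p)\le(1-p)\log n .
\]
Then $\pr(\Omega_n)\to1$. This follows from Donsker's theorem and from Daniels' identity $\pr\{\sup_{p>0}\alpha_s(p)/p\ge x\}=1/x$ for $x\ge1$, applied to the $U_i$ and to the $1-U_i$; see \cite{SW}. In this subsection we work on $\Omega_n$, with $n$ large.

Let $S_sA=\alpha_s\circ T_sA$ and $S=S_1\cdots S_m$. By \eqref{eq-lip},
\begin{equation}\label{eq-ST}
\|SA-TA\|\le\eps_n:=mk\,n^{-1/2}\log n .
\end{equation}
By \eqref{eq-one} and the sentence after it, for a constant $C$,
\begin{equation}\label{eq-Ssq}
SA(x)\le C(\log n)^{2m}A(x)^2,\qquad 1-SA(x+m)\le C(\log n)^{2m}(1-A(x))^2 .
\end{equation}

Let $0<\beta\le1/n$ and $G=G_1[\hat u^\beta]$. By \eqref{eq-range}, $G$ is supported in $[0,m/\beta]$. By \eqref{eq-closed}, $G(x)=SG((1+\beta)x)$. Hence
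\begin{equation}\label{eq-GS}
G(x)=SG(x+c(x))\quad\text{for all }x,
\end{equation}
with $c$ as in \eqref{eq-c}, and $(G,c)$ is an $\eps_n$-wave. Put $a=q_\eta(G)$ and $b=q_{1-\eta}(G)$. Theorem~\ref{th-wave}(ii) applies to every sequence of $\eps_n$-waves. So there are deterministic $\Delta<\infty$ and $\delta_n\to0$, not depending on $\beta$, such that
\[
b-a\le\Delta,\qquad|\beta a-mv|\le\delta_n .
\]

Take $j=\lceil\log_2\log_2n\rceil$ in \eqref{eq-tails}. Both tail masses there are at most $n^{-2/5}$. By \eqref{eq-Ssq} and \eqref{eq-GS}, two further steps of length $m$ bring them below $1/n$. Since $G$ is an empirical CDF of $n$ points, they are then zero. So all particles of $V_1$ lie within $O(\log\log n)$ of $a$. By \eqref{eq-range} the same is true of the other layers. Enlarging $\delta_n$, we conclude that on $\Omega_n$, for all $\beta\le1/n$,
\begin{equation}\label{eq-good}
\osc\hat u^\beta\le C'\log\log n,\qquad\|\beta\hat u^\beta-mv\|\le\delta_n .
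\end{equation}

\subsection{Proof of (i) and (ii)}

Fix a large $n$ and a sequence $\beta_l\downarrow0$ with $\beta_l\le 1/n$. By Corollary~\ref{cor-red}, each $u^{\beta_l}$ satisfies the bounds \eqref{eq-good} with probability at least $\pr(\Omega_n)$. By Fatou's lemma, with probability at least $\pr(\Omega_n)$ this happens for infinitely many $l$.

On that event fix a state $i_0$. Along a subsequence,
\[
u^{\beta_l}-u^{\beta_l}_{i_0}\to h',\qquad \beta_lu^{\beta_l}_i\to m\lambda\quad\text{for all }i,
\]
where $\osc h'\le C'\log\log n$ and $|\lambda-v|\le\delta_n$. The limit of \eqref{eq-disc} is \eqref{eq-erg2}. This proves (i) and (ii).

The same limit shows that, on $\Omega_n$, the equation $\hat F(\hat h)=\hat h+\hat\lambda_n$ has a solution with $\osc\hat h=O(\log\log n)$. Apply \eqref{eq-abel} with $\beta=1/n$ to both systems. We see that $\lambda_n$ and $\hat\lambda_n$ are w.h.p.\ within $O(n^{-1}\log\log n)$ of two random variables with the same distribution. Consequently,
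\begin{equation}\label{eq-transfer}
\sqrt n(\lambda_n-v)\ \text{and}\ \sqrt n(\hat\lambda_n-v)\ \text{have the same limit in distribution, if either has one.}
\end{equation}

\subsection{Proof of (iii)}

Choose $w_-<w_+$ such that $\rho[0,w_-]>0$ and $\rho[w_+,1]>0$. Let $r=\lfloor\delta\log\log n\rfloor$, with $\delta>0$ so small that at most $\sqrt{\log n}$ edges are met within $r$ steps from any state. Explore $r$ steps from each of $\lfloor n^{1/3}\rfloor$ fixed states. W.h.p.\ no state is met twice, so the explorations use disjoint sets of weights.

Each exploration has all its weights at least $w_+$ with probability $n^{-o(1)}$, and likewise all its weights at most $w_-$. So w.h.p.\ both cases occur, and $\osc F^r(0)\ge r(w_+-w_-)$. By \eqref{eq-sand}, $\osc F^r(0)\le2\osc h$ for every bias vector $h$. $\Box$

\subsection{An example without fluctuations}
\label{sec-lock}

Let the weights be Bernoulli$(p)$. One round involves at most $mk$ weights, so
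\[
1-TA(0)\le mkp+k^2(1-A(0))^2.
\]
If $mkp\le\eta/2$, then by \eqref{eq-ST}, on $\Omega_n$ and for large $n$, the map $S$ preserves the condition $A(0)\ge1-\eta$. So $\hat F^{mt}(0)$ has zero coordinates for every $t$, and $\hat\lambda_n=0$. Letting $\beta\to0$ in Corollary~\ref{cor-red} and \eqref{eq-abel}, we get $\pr\{\lambda_n>0\}\le1-\pr(\Omega_n)\to0$.

\section{Proof of Theorem~\ref{th-clt}}
\label{pf-clt}

By \eqref{eq-transfer} it suffices to treat $\hat\lambda_n$. Subtract $v$ from all weights, so that $v=0$. The letter $\rho$ now denotes the shifted distribution and also its density. Take a traveling wave $\phi_1$, and define $\phi_m,\dots,\phi_2$ successively by $\phi_s=T_s\phi_{s+1}$. This relation then holds for all $s$.

\subsection{The linearized recursion}

For $y\in\R^{k_s}$ and $1\le j\le k_s$ let
\[
z_j(x,y)=\sup\{z:\Psi_s(y_1,\dots,y_{j-1},z,y_{j+1},\dots,y_{k_s})\le x\}\in[-\infty,\infty].
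\]
This does not depend on $y_j$. We have $\Psi_s(y)\le x$ if and only if $y_j\le z_j(x,y)$, and
\begin{equation}\label{eq-zshift}
z_j(x+t,y)=z_j(x,y-t)+t .
\end{equation}
Let $Y$ be a vector of $k_s$ i.i.d.\ variables with CDF $D_s=\rho*\phi_{s+1}$. For bounded measurable $\psi$ put
\[
L_s\psi(x)=\sum_{j=1}^{k_s}\E\big[\rho*\psi(z_j(x,Y));\ |z_j(x,Y)|<\infty\big].
\]
This is a positive operator of norm at most $k_s$. If a distribution $A$ is within total variation distance $\tau$ of $\phi_{s+1}$, expanding the product measure gives
\begin{equation}\label{eq-expand}
\|T_sA-\phi_s-L_s(A-\phi_{s+1})\|=O(\tau^2).
\end{equation}

Let $\mathcal X=C([-\infty,\infty])^m$ with the sup-norm, and define $(L\psi)_s=L_s\psi_{s+1}$.

\begin{lem}\label{lem-L}
(i) $L$ maps $\mathcal X$ into itself. On the values at $+\infty$, and on those at $-\infty$, it acts by a non-negative matrix whose $m$-th power is zero. The operator $L^m$ is compact.

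(ii) The derivative $\phi'=(\phi_1',\dots,\phi_m')$ belongs to $\mathcal X$, vanishes at $\pm\infty$, is positive on $\R$, and satisfies $L\phi'=\phi'$.

(iii) If $\psi\in\mathcal X$ and $\psi\ge L\psi$, then $\psi$ is a multiple of $\phi'$.
\end{lem}

{\em Proof.} (i) Translation is continuous in $L^1$. So the functions $\rho*\psi$ with $\|\psi\|\le1$ are uniformly equicontinuous, and the law of $Y-t$ tends to that of $Y$ in total variation as $t\to0$. By \eqref{eq-zshift}, the functions $L_s\psi$ with $\|\psi\|\le1$ are uniformly equicontinuous.

If $x\ge\max y$, then $z_j(x,y)\ge x$, and $z_j(x,y)$ is finite exactly when $\Psi_s(e_j)>0$. If $x<\min y$, then $z_j(x,y)\le x$, and it is finite exactly when $\Psi_s(-e_j)<0$. By dominated convergence,
\[
L_s\psi(\pm\infty)=N_s^\pm\,\psi(\pm\infty),\qquad N_s^\pm=\#\{j:\Psi_s(\pm e_j)\ne0\}.
\]
By (A), $\prod_sN_s^+=\prod_sN_s^-=0$. Thus $L^m1$ vanishes at $\pm\infty$. Since $|L^m\psi|\le\|\psi\|L^m1$, compactness follows from the Arzel\`a--Ascoli theorem.

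(ii) Each $D_s$ is Lipschitz because $\rho$ is bounded. We have $\phi_s(x+t)=\pr\{\Psi_s(Y-t)\le x\}$. Shifting the coordinates one at a time gives
\begin{equation}\label{eq-diff}
\phi_s(x+t)-\phi_s(x)=\sum_j\E\big[D_s(z_j+t)-D_s(z_j);\ |z_j|<\infty\big],
\end{equation}
where $z_j=z_j(x,Y-t\one_{\{1,\dots,j-1\}})$. Hence every $\phi_s$ is Lipschitz. Then $D_s'=\rho*\phi'_{s+1}$ is a convolution of two $L^2$ functions, so it is continuous and vanishes at infinity. Divide \eqref{eq-diff} by $t$ and let $t\to0$. The difference quotients of $D_s$ converge uniformly, and the shifted vectors converge in total variation. We get $\phi_s'=L_s\phi'_{s+1}$. As in (i), this function is continuous and vanishes at infinity.

For positivity we first show that, for bounded continuous $\psi\ge0$,
\begin{equation}\label{eq-pos}
D_s'(x)>0\ \text{ and }\ \rho*\psi(x)>0\quad\Longrightarrow\quad L_s\psi(x)>0 .
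\end{equation}
Both functions on the left are positive on some interval $I=[x-\delta,x+\delta]$. If $L_s\psi(x)=0$, then $z_j(x,y)\notin I$ for all $j$ and almost all $y\in I^{k_s}$. On this cube, the indicator of $\{\Psi_s\le x\}$ is then almost everywhere independent of each coordinate, and hence almost everywhere constant. But it equals $1$ where all $y_j\le x$, and $0$ where all $y_j>x$. This proves \eqref{eq-pos}.

Next, the shifted weights take both signs with positive probability. If they were a.s.\ non-positive, (A) would give $1-\phi_1\le k^2(1-\phi_1)^2$, which is impossible for a continuous CDF. The other sign is symmetric. Since $\rho$ has a density, we can therefore choose $w_-<0<w_+$ in $\supp\rho$ with irrational ratio. The set $\{im\,w_-+jm\,w_+:\ i,j\in\mathbb Z,\ i,j\ge0\}$ is dense in $\R$. It follows that
\begin{equation}\label{eq-irr}
\text{open sets with } O_s\supset O_{s+1}+\supp\rho\ \text{ for all $s$ are all empty or all equal to }\R .
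\end{equation}
By \eqref{eq-pos}, the sets $O_s=\{\phi_s'>0\}$ satisfy these inclusions. They are not empty, so $\phi'>0$ on $\R$. Hence also $D_s'>0$ on $\R$.

(iii) Choose $K$ such that $L^m1\le1/2$ outside $[-K,K]$. After adding a multiple of $\phi'$ to $\psi$, we may assume that the minimum of $\psi_s(x)/\phi_s'(x)$ over all $s$ and $|x|\le K$ is $0$. Let $\mu$ be the sup-norm of the negative part of $\psi$. Outside $[-K,K]$ we have $\psi\ge L^m\psi\ge-\mu/2$, so $\mu=0$. By \eqref{eq-pos}, the sets $O_s=\{x\in\R:\psi_s(x)>0\}$ satisfy the inclusions in \eqref{eq-irr}. One of them misses a point of $[-K,K]$, so all are empty. $\Box$

\medskip
Since $L^m$ is compact, Riesz--Schauder theory shows that $\mathrm{Id}-L$ has closed range, with codimension equal to the dimension of its kernel. By Lemma~\ref{lem-L}, the kernel is spanned by $\phi'$, and the range contains no non-negative element other than $0$. So the range is the kernel of a continuous linear functional $\ell$, which does not vanish on the convex set of non-negative non-zero elements. Normalize it by $\ell(\phi')=1$. Then $\ell$ is strictly positive on that set, and
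\[
\ell(g)=\sum_s\int g_s\,d\nu_s
\]
for finite measures $\nu_s$ with full support on $[-\infty,\infty]$. Define
\begin{equation}\label{eq-var}
\sigma^2=\sum_{s=1}^m\iint\big[\phi_s(\min\{x,y\})-\phi_s(x)\phi_s(y)\big]\,\nu_s(dx)\,\nu_s(dy).
\end{equation}
It is finite. It is positive because $0<\phi_s<1$ on $\R$.

\subsection{Comparison with perturbed waves}

By Donsker's theorem and the Skorohod representation, we may assume that a.s.
\begin{equation}\label{eq-donsker}
\sqrt n\,(\alpha_s(p)-p)\to B_s(p)\quad\text{uniformly in }p\in[0,1],
\end{equation}
where $B_1,\dots,B_m$ are independent Brownian bridges. Put $\xi_s=B_s\circ\phi_s$. Then $\xi\in\mathcal X$ vanishes at $\pm\infty$, and $\ell(\xi)$ has distribution $\mathcal N(0,\sigma^2)$. Fix a realization satisfying \eqref{eq-donsker}. Since $\pr(\Omega_n)\to1$, it suffices to show that
\begin{equation}\label{eq-goal}
\sqrt n\,\hat\lambda_n\to-\ell(\xi)
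\end{equation}
along those $n$ for which $\Omega_n$ holds.

Fix $\eps>0$ and let $\kappa=\ell(\xi+\eps)$. Since $\ell(\xi+\eps-\kappa\phi')=0$, there is $\psi\in\mathcal X$ with $\psi-L\psi+\kappa\phi'=\xi+\eps$. By Lemma~\ref{lem-L}(i), $\psi_s(\pm\infty)\ge\eps$. After a small uniform change of $\psi$, each $\psi_s$ is $C^1$ and equals a positive constant near each of $\pm\infty$, and
\begin{equation}\label{eq-strict}
\psi-L\psi+\kappa\phi'\ge\xi+\eps/2 .
\end{equation}
Let $A_s=\phi_s+\psi_s/\sqrt n$. Since $\phi_s'$ is continuous and positive, for large $n$ the function $A_s$ is non-decreasing, and
\[
0<A_s(-\infty)<1<A_s(+\infty).
\]

We claim that, for large $n$, every CDF $G$ with bounded support satisfies
\begin{equation}\label{eq-barrier}
G\le A_{s+1}\quad\Longrightarrow\quad\alpha_s\circ T_sG\le A_s(\cdot+\kappa/\sqrt n).
\end{equation}
Let $\tilde A(x)=\min\{1,A_{s+1}(x)\}$ for $x\ge-R$, and $\tilde A(x)=0$ for $x<-R$. This is a CDF. For $R$ large enough, $G\le\tilde A\le A_{s+1}$, and $\tilde A$ is within total variation distance $O(n^{-1/2})$ of $\phi_{s+1}$, with a constant depending only on $\psi$. By monotonicity, \eqref{eq-expand} and the positivity of $L_s$,
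\[
T_sG\le\phi_s+(L\psi)_s/\sqrt n+O(1/n).
\]
The function $\alpha_s$ is non-decreasing and $B_s$ is uniformly continuous. So \eqref{eq-donsker} gives, uniformly in $x$ and $G$,
\[
\alpha_s\circ T_sG\le\phi_s+\big[(L\psi)_s+\xi_s+o(1)\big]/\sqrt n .
\]
On the other hand, by the uniform continuity of $\phi_s'$ and $\psi_s$,
\[
A_s(\cdot+\kappa/\sqrt n)=\phi_s+\big[\kappa\phi_s'+\psi_s+o(1)\big]/\sqrt n .
\]
Now \eqref{eq-barrier} follows from \eqref{eq-strict}.

Let $\hat F(\hat h)=\hat h+\hat\lambda_n$. Adding a large constant to $\hat h$, we may assume $G_s[\hat h]\le A_s$ for all $s$. By \eqref{eq-closed}, \eqref{eq-barrier} and shift invariance,
\[
G_s[\hat h](x-t\hat\lambda_n)=G_s[\hat F^t(\hat h)](x)\le A_s(x+t\kappa/\sqrt n),\qquad t=0,1,\dots
\]
Taking $x=t\hat\lambda_n+\max\hat h$, we get
\[
1\le A_s\big(\max\hat h+t(\hat\lambda_n+\kappa/\sqrt n)\big)\quad\text{for all }t.
\]
Since $A_s(-\infty)<1$, this forces $\sqrt n\,\hat\lambda_n\ge-\kappa=-\ell(\xi)-\eps\ell(1)$.

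For the upper bound replace $\eps$ by $-\eps$. Then $\psi_s$ is negative near $\pm\infty$, and $A_s(-\infty)<0<A_s(+\infty)<1$. Take $\tilde A=\max\{0,A_{s+1}\}$ to the left of $R$, and $\tilde A=1$ from $R$ on. The inequalities in \eqref{eq-strict} and \eqref{eq-barrier} are reversed, and the same comparison gives $\sqrt n\,\hat\lambda_n\le-\ell(\xi)+\eps\ell(1)$ for large $n$. Since $\eps$ is arbitrary, \eqref{eq-goal} follows. $\Box$

\section{Proof of Theorem~\ref{th-alg}}
\label{pf-alg}

For the running times we work on the event of Theorem~\ref{th-limit}(i). Let $h$ be a bias vector with $R=\osc h=O(\log\log n)$.

(i) We use a standard construction; see \cite{AGKS}. Iterate $F$, starting from $0$, until the numbers $c=\min_iF^t(0)_i/t$ and $c'=\max_iF^t(0)_i/t$ differ by at most $\eps$. By \eqref{eq-sand}, this takes at most $2R/\eps+1$ iterations. The vector
\[
g=\max_{0\le j<t}\big(F^j(0)-jc\big)
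\]
satisfies $F(g)\ge g+c$, by monotonicity and because $F^t(0)\ge tc$. If Max always plays optimally in the one-stage game with terminal payoff $g$, the long-run average payoff is at least $c$. In the same way, Min can keep it at most $c'$. Thus $c\le\lambda_n\le c'$, and both strategies are $\eps$-optimal.

(ii) We may assume that the weights are non-degenerate. As in \cite{BCDGR}, put
\[
y^0=0,\qquad y^{t+1}=\min\{0,F(y^t)\}.
\]
These integer vectors are non-increasing in $t$. Stop in either of two cases.
\begin{itemize}
\item If $y^{t+1}=y^t$, then $F(y^t)\ge y^t$, so every vertex has a non-negative value.
\item If all coordinates of $y^t$ are negative, then from every vertex Min can force a partial sum at most $-1$ within $t$ moves. By repeating this, Min makes the average negative, so every vertex has a negative value.
\end{itemize}
These conclusions are correct on every instance.

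If $\lambda_n\ge0$, induction gives $y^t\ge h-\max h\ge-R$. If $\lambda_n<0$, induction gives
\[
h-\max h+t\lambda_n\le y^t\le h-\min h+t\lambda_n,
\]
so $y^t\ge-2R$ as long as $y^t$ has a zero coordinate. In both cases each coordinate changes at most $2R+1$ times before the algorithm stops, and every iteration but the last changes some coordinate. After the first iteration, we recompute only the vertices that have an edge into a vertex whose coordinate has just changed. Each of the $2dn$ edges causes at most $2R+1$ recomputations, of cost $O(d)$ each. The total is $O(n\log\log n)$. $\Box$

\end{document}
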